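\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dvg}{div}

\begin{document}

\title[A Short Proof of the Sharp Estimates for Degenerate Weights]
{A Short Proof of the Sharp Gradient Estimates for Elliptic Equations
With Degenerate Weights}
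\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the local Calder\'on-Zygmund estimates of Balci,
Diening, Giova and Passarelli di Napoli for linear and $p$-Laplace
equations with a degenerate matrix-valued weight. The sharp linear
relation between the $\BMO$ norm of the logarithm of the weight and the
reciprocal of the integrability exponent is retained. We show that the
energy density satisfies a Gurov-Reshetnyak condition, and conclude by one
covering argument. No maximal operator is used.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results}

This paper is about the integrability of the gradient of solutions
$u:\Omega\to\R$ of the linear equation
\begin{equation}\label{eq:lin}
  -\dvg(\bA\nabla u)=-\dvg(\bA G)
\end{equation}
and of its non-linear counterpart
\begin{equation}\label{eq:nonlin}
  -\dvg\big(\abs{\bM\nabla u}^{p-2}\bM^2\nabla u\big)
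  =-\dvg\big(\abs{\bM G}^{p-2}\bM^2G\big).
\end{equation}
The set $\Omega\subset\R^n$ is open, $1<p<\infty$, the measurable weight
$\bM:\Omega\to\R^{n\times n}$ is symmetric and positive definite almost
everywhere, and $\bA=\bM^2$. Thus \eqref{eq:lin} is the case $p=2$ of
\eqref{eq:nonlin}. The weight may degenerate or blow up, but its
eigenvalues are assumed to be comparable. In terms of the spectral norm,
\begin{equation}\label{eq:cond}
  \abs{\bM}\,\abs{\bM^{-1}}\le\Lambda\qquad\text{almost everywhere.}
\end{equation}
With $\omega:=\abs{\bM}$ this says that
$\Lambda^{-1}\omega\abs{\xi}\le\abs{\bM\xi}\le\omega\abs{\xi}$ for
$\xi\in\R^n$. Write $A(\xi):=\abs{\xi}^{p-2}\xi$. A \emph{local weak
solution} is a function $u\in W^{1,1}_\loc(\Omega)$ such that
$\omega\nabla u\in L^p_\loc(\Omega)$ and
\begin{equation}\label{eq:weak}
  \int_\Omega A(\bM\nabla u)\cdot\bM\nabla\varphi\,dx
  =\int_\Omega A(\bM G)\cdot\bM\nabla\varphi\,dx
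  \qquad\text{for all }\varphi\in C_0^\infty(\Omega),
\end{equation}
where the datum satisfies $\omega G\in L^p_\loc(\Omega)$. The question is
for which $\rho$ the property $\omega G\in L^\rho_\loc$ is inherited by
$\omega\nabla u$.

Consider first the linear equation. For uniformly elliptic $\bA$,
Meyers~\cite{Mey63} gave a positive answer for $\rho$ near $2$, and
Di~Fazio~\cite{DiF96} reached all $\rho\in(1,\infty)$ for coefficients of
vanishing mean oscillation. For degenerate weights, H\"older continuity is
due to Fabes, Kenig and Serapioni~\cite{FKS82}, and gradient estimates
with the weight as a measure to Cao, Mengesha and Phan~\cite{CMP18}.
Balci, Diening, Giova and Passarelli di Napoli~\cite{BDGP22} found that
the range of $\rho$ is governed by the $\BMO$ seminorm of $\log\bM$, where
\[
  \abs{F}_{\BMO(U)}:=\sup_{B\Subset U}\fint_B\abs{F-\mean{F}_B}\,dx,
  \qquad \mean{F}_B:=\fint_BF\,dx,
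\]
and the supremum is over balls. Our aim is a short proof of their two main
theorems.

\begin{theorem}[Linear Case]\label{thm:lin}
There is $\kappa=\kappa(n,\Lambda)>0$ with the following property. Let $u$
be a local weak solution of \eqref{eq:lin}, assume \eqref{eq:cond}, and
let $1<\rho<\infty$. If $B_0$ is a ball with $4B_0\subset\Omega$ and
\[
  \abs{\log\bA}_{\BMO(4B_0)}\le\kappa\min\Big\{\frac1\rho,1-\frac1\rho\Big\},
\]
then, with $c_\rho=c_\rho(n,\Lambda,\rho)$,
\begin{equation}\label{eq:main}
  \bigg(\fint_{B_0}(\omega\abs{\nabla u})^\rho\,dx\bigg)^{\frac1\rho}
  \le c_\rho\fint_{2B_0}\omega\abs{\nabla u}\,dx
  +c_\rho\bigg(\fint_{2B_0}(\omega\abs{G})^\rho\,dx\bigg)^{\frac1\rho}.
\end{equation}
\end{theorem}

\begin{theorem}[Non-Linear Case]\label{thm:nonlin}
There is $\kappa=\kappa(n,p,\Lambda)>0$ with the following property. Let
$u$ be a local weak solution of \eqref{eq:nonlin}, assume \eqref{eq:cond},
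and let $p\le\rho<\infty$. If $B_0$ is a ball with $4B_0\subset\Omega$ and
\[
  \abs{\log\bM}_{\BMO(4B_0)}\le\frac\kappa\rho,
\]
then \eqref{eq:main} holds with a constant
$c_\rho=c_\rho(n,p,\Lambda,\rho)$ that is continuous in $\rho$.
\end{theorem}

In \cite{BDGP22} the second theorem is stated with
$\frac12B_0,4B_0,8B_0$ in place of $B_0,2B_0,4B_0$, and both theorems use
a seminorm that dominates the one above. Those statements follow at once
from ours.

For the non-linear equation, the unweighted estimate goes back to
Iwaniec~\cite{Iwa83} and DiBenedetto and Manfredi~\cite{DM93}. Kinnunen
and Zhou~\cite{KZ99} treated uniformly elliptic weights of vanishing mean
oscillation. Balci, Byun, Diening and Lee~\cite{BBDL23} extended both
theorems up to the boundary. Further results under a $\log$-$\BMO$
condition concern other function spaces~\cite{NT25}, double phase
problems~\cite{BCR25} and measure data~\cite{BLY26}.

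The delicate point is the order $1/\rho$ of the smallness condition. As
explained in \cite{BBDL23}, the usual level set method of Caffarelli and
Peral~\cite{CP98} needs exponential smallness. The two proofs of the
linear order known to us, in \cite{BDGP22} and \cite{BBDL23}, rest on a
Fefferman-Stein inequality on $\R^n$ whose constant grows linearly in the
exponent. In \cite{BDGP22} this inequality is derived from the duality of
$\mathcal H^1$ and $\BMO$. To apply it, the solution is multiplied by a
cut-off function, and the resulting error terms are carried through the
comparison, decay and sharp maximal function estimates. A bootstrap then
removes an a priori integrability assumption.

We argue differently. If $\abs{\log\bM}_{\BMO}\le\eps$, we show that the
energy density $f=\abs{\bM\nabla u}^p$ satisfies
\begin{equation}\label{eq:GRintro}
  \fint_B\abs{f-\mean{f}_B}\,dx\le c\,\eps\sup_{1\le\tau\le L}\mean{f+g}_{\tau B},
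\end{equation}
where $g$ is a multiple of $\abs{\bM G}^p$. Both this multiple and $L$
depend on $\eps$, but $c$ does not. One Vitali covering turns
\eqref{eq:GRintro} into an inequality between the integrals of $(f-t)_+$
at two levels of ratio $1-\frac1{2q}$. Integration in $t$ then gives
$f\in L^q$ as soon as $q\eps$ is small. This argument is local and needs
no a priori integrability, so everything listed in the previous paragraph
disappears. We also do without shifted N-functions and weighted bounds for
Riesz potentials. The range $\rho<2$ of Theorem~\ref{thm:lin} comes from
the self-adjointness of an orthogonal projection.

Besides textbook facts we quote three results, all used in \cite{BDGP22}
as well: the John-Nirenberg inequality, Gehring's lemma, and the decay
estimate for unweighted $p$-harmonic functions. No result of
\cite{BDGP22} is used.

Several ideas are borrowed. Freezing the weight at its logarithmic mean,
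applying the decay estimate to the frozen equation, and treating $\rho<2$
by duality are from \cite{BDGP22}. Comparison in two steps, exit times for
the energy plus a large multiple of the datum, and truncation of the
levels are as in Acerbi and Mingione~\cite{AM07}. Conditions like
\eqref{eq:GRintro} were introduced by Gurov and Reshetnyak~\cite{GR76} and
applied to elliptic equations by Iwaniec~\cite{Iwa82}. Their
self-improvement is well known, see \cite{Boj85,KLS02,BKM16}. Our
Lemma~\ref{lem:GR} is a variant with a datum and a supremum over
dilations. It is closest to the work of Myyryl\"ainen~\cite{Myy23}, who
also uses positive parts and pairs of nearby levels. Our contribution is
the reduction of the two theorems to \eqref{eq:GRintro}.

Section~\ref{sec:weights} contains what we need about the weight. In
Section~\ref{sec:CZ} we prove \eqref{eq:GRintro} and deduce the theorems.
Section~\ref{sec:sharp} recalls why the order $1/\rho$ is optimal.

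\section{On Matrix-Valued Weights}\label{sec:weights}

We write $\norm{F}_{q,U}:=(\fint_U\abs{F}^q\,dx)^{1/q}$, and $\tau B$ for
the ball concentric with $B$ and with $\tau$ times its radius $r_B$. Until
the end of Subsection~\ref{ssec:decay} we assume \eqref{eq:cond} and
\begin{equation}\label{eq:small}
  \abs{\log\bM}_{\BMO(\Omega)}\le\eps,\qquad 0<\eps\le\eps_0 .
\end{equation}
The number $\eps_0=\eps_0(n,p,\Lambda)\le\frac12$ is fixed by the two
applications of Lemma~\ref{lem:JN} below. Constants $c$, and those hidden
in $\lesssim$ and $\eqsim$, depend only on $n,p,\Lambda$ unless indicated
otherwise. In particular they do not depend on $\eps$.

\subsection{Logarithmic Means}

For a ball $B\Subset\Omega$ put
\[
  \bM_B:=\exp\mean{\log\bM}_B,\qquad \omega_B:=\abs{\bM_B},\qquad
  \bT:=\bM\bM_B^{-1},\qquad \beta:=\abs{\log\bM-\log\bM_B}.
\]
The scalar function $\beta$ controls every error caused by freezing the
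weight.

\begin{lemma}\label{lem:point}
We have $\abs{\bM_B}\,\abs{\bM_B^{-1}}\le\Lambda$ and, almost everywhere,
\[
  e^{-\beta}\le\frac{\omega}{\omega_B}\le e^\beta,\qquad
  \abs{\bT},\,\abs{\bT^{-1}}\le\Lambda e^\beta,\qquad
  \abs{\bT-\Id}\le\Lambda\beta e^\beta .
\]
\end{lemma}

\begin{proof}
The largest eigenvalue $\mu(\bX)$ of a symmetric matrix $\bX$ is a convex,
$1$-Lipschitz function of $\bX$, and $\abs{e^\bX}=e^{\mu(\bX)}$. Let
$\bX=\log\bM$ and $\bY=\mean{\bX}_B$. Condition \eqref{eq:cond} reads
$\mu(\bX)+\mu(-\bX)\le\log\Lambda$, and it passes to $\bY$ by Jensen's
inequality. The bounds for $\omega/\omega_B$ follow from
$\abs{\mu(\bX)-\mu(\bY)}\le\beta$, and they imply those for $\bT^{\pm1}$.
Finally,
\[
  \abs{\bM-\bM_B}
  =\bigg|\int_0^1e^{\tau\bX}(\bX-\bY)e^{(1-\tau)\bY}\,d\tau\bigg|
  \le\beta\int_0^1\omega^\tau\omega_B^{1-\tau}\,d\tau
  \le\beta e^\beta\omega_B,
\]
and $\bT-\Id=(\bM-\bM_B)\bM_B^{-1}$.
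\end{proof}

\subsection{John-Nirenberg Estimate}

The John-Nirenberg inequality (\cite{JN61}; see \cite{HKM06} for balls)
provides $c_0,c_1>0$, depending only on $n$, such that
$\fint_B\exp(c_0\abs{v-\mean{v}_B}/\delta)\,dx\le c_1$ whenever
$\abs{v}_{\BMO(\Omega)}\le\delta$ and $B\Subset\Omega$.

\begin{lemma}\label{lem:JN}
If $m\ge1$ and $m\eps\le c_0/4$, then
$\norm{(1+\beta/\eps)\,e^\beta}_{m,B}\le c(n,m)$.
\end{lemma}

\begin{proof}
As a $1$-Lipschitz function of $\log\bM$, the function $\beta$ satisfies
$\abs{\beta}_{\BMO(\Omega)}\le2\eps$. Also $\mean{\beta}_B\le\eps$. Hence
$\fint_B\exp(c_0\beta/(2\eps))\,dx\le c(n)$. It remains to note that
$(1+\beta/\eps)^m$ and $e^{m\beta}$ are both at most
$c(n,m)\exp(c_0\beta/(4\eps))$.
\end{proof}

Let $k:=4npp'$. Lemmas~\ref{lem:point} and~\ref{lem:JN} give, for small
$\eps_0$,
\begin{equation}\label{eq:Ak}
  \norm{\omega}_{k,B}\,\norm{\omega^{-1}}_{k,B}\le\norm{e^\beta}_{k,B}^2\le c
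  \qquad\text{for all balls }B\Subset\Omega .
\end{equation}

\subsection{Poincar\'e Estimate and Test Functions}

Define $p_0\in(1,p)$ by $\frac1{p_0}=\frac1p+\frac1k$.

\begin{lemma}\label{lem:poinc}
If $B\Subset\Omega$ and $v\in W^{1,1}(B)$, then
$\norm{\omega(v-\mean{v}_B)}_{p,B}\lesssim r_B\norm{\bM\nabla v}_{p_0,B}$.
\end{lemma}

\begin{proof}
Let $\frac1{p_1}=\frac1p-\frac1k$ and $\frac1{p_2}=\frac1p+\frac2k$. Then
$1<p_2<p_1<\infty$ and $\frac1{p_2}-\frac1{p_1}<\frac1n$. By the
inequalities of H\"older and Sobolev-Poincar\'e,
\begin{align*}
  \norm{\omega(v-\mean{v}_B)}_{p,B}
  &\le\norm{\omega}_{k,B}\norm{v-\mean{v}_B}_{p_1,B}
  \lesssim r_B\norm{\omega}_{k,B}\norm{\nabla v}_{p_2,B}\\
  &\le r_B\norm{\omega}_{k,B}\norm{\omega^{-1}}_{k,B}\norm{\omega\nabla v}_{p_0,B}.
\end{align*}
Now use \eqref{eq:Ak}.
\end{proof}

For $B\Subset\Omega$ let $W^{1,p}_{0,\omega}(B)$ be the completion of
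$C_0^\infty(B)$ in the norm $\norm{\bM\nabla\varphi}_{p,B}$. This space is
reflexive, it lies in $W^{1,1}_0(B)$ by \eqref{eq:Ak}, and its elements
are admissible in \eqref{eq:weak}.

It contains every compactly supported $\varphi\in W^{1,1}(B)$ with
$\omega\nabla\varphi\in L^p(B)$, by the usual mollification argument.
Indeed, let $F_\delta$ be the mollification of $F$ at scale $\delta$. On a
ball $B'$ of radius $\delta$ we have
$\abs{F_\delta}\lesssim\norm{\omega F}_{p,2B'}\norm{\omega^{-1}}_{p',2B'}$,
so $\norm{\omega F_\delta}_{p,B'}\lesssim\norm{\omega F}_{p,2B'}$ by
\eqref{eq:Ak}. Summing over a covering with bounded overlap shows that
mollification is bounded on $L^p(B,\omega^p\,dx)$, uniformly for small
$\delta$. It converges to the identity on the dense subspace $C_0(B)$,
hence on the whole space. Apply this to $F=\nabla\varphi$.

\section{Calder\'on-Zygmund Estimates}\label{sec:CZ}

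In this section $u$ is a local weak solution of \eqref{eq:nonlin}. Let
$V(\xi):=\abs{\xi}^{\frac{p-2}2}\xi$. For $P\ne Q$ in $\R^n$ we have the
standard inequalities (see for instance \cite{DE08})
\begin{gather}
  (A(P)-A(Q))\cdot(P-Q)\eqsim\abs{V(P)-V(Q)}^2
  \eqsim(\abs{P}+\abs{P-Q})^{p-2}\abs{P-Q}^2,\label{eq:V}\\
  \abs{A(P)-A(Q)}\lesssim(\abs{P}+\abs{P-Q})^{p-2}\abs{P-Q}.\label{eq:A}
\end{gather}
We also use the familiar absorption lemma \cite[Lemma~6.1]{Giu03}.

\begin{lemma}\label{lem:absorb}
Let $K\ge0$, $\gamma>0$, and let $Z:[1,2]\to[0,\infty)$ be bounded with
$Z(a)\le\frac12Z(b)+K(b-a)^{-\gamma}$ for $1\le a<b\le2$. Then
$Z(1)\le c(\gamma)K$, where $c(\gamma)$ is continuous in $\gamma$.
\end{lemma}

\begin{proof}
Let $\tau^\gamma=\frac34$ and iterate along $a_j=2-\tau^j$, $j\ge0$. This
gives $c(\gamma)=3(1-\tau)^{-\gamma}$.
\end{proof}

\subsection{Reverse H\"older Inequality}

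\begin{proposition}\label{pro:RH}
If $2B\Subset\Omega$, then
\[
  \norm{\bM\nabla u}_{p,B}\lesssim\norm{\bM\nabla u}_{1,2B}+\norm{\bM G}_{p,2B}.
\]
\end{proposition}

\begin{proof}
Let $1\le a<b\le2$. Choose $\zeta\in C_0^\infty(bB)$ with $0\le\zeta\le1$,
$\zeta=1$ on $aB$ and $\abs{\nabla\zeta}\lesssim((b-a)r_B)^{-1}$. Test
\eqref{eq:weak} with $\zeta^p(u-\mean{u}_{bB})$. Young's inequality gives
the Caccioppoli estimate
\[
  Z(a):=\norm{\bM\nabla u}_{p,aB}
  \lesssim\frac{\norm{\omega(u-\mean{u}_{bB})}_{p,bB}}{(b-a)r_B}+\norm{\bM G}_{p,2B}.
\]
Define $\theta\in(0,1)$ by $\frac1{p_0}=\theta+\frac{1-\theta}p$. By
Lemma~\ref{lem:poinc} and H\"older's inequality, the first term on the
right is at most
$c\,(b-a)^{-1}\norm{\bM\nabla u}_{1,2B}^\theta Z(b)^{1-\theta}$. Therefore
\[
  Z(a)\le\tfrac12Z(b)
  +c\,(b-a)^{-1/\theta}\big(\norm{\bM\nabla u}_{1,2B}+\norm{\bM G}_{p,2B}\big),
\]
and Lemma~\ref{lem:absorb} applies.
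\end{proof}

We need Gehring's lemma only in its homogeneous form (\cite{Geh73},
\cite[Theorem~6.6]{Giu03}): if $F\in L^p_\loc(\Omega)$ satisfies
$\norm{F}_{p,B}\le K\norm{F}_{1,2B}$ whenever $2B\Subset\Omega$, then
$\norm{F}_{ps,B}\le C\norm{F}_{p,2B}$ for the same balls, with $s>1$ and
$C$ depending only on $n,p,K$.

\begin{corollary}\label{cor:gehring}
There is $s=s(n,p,\Lambda)>1$ such that every local weak solution $w$ with
datum zero satisfies
$\norm{\bM\nabla w}_{ps,B}\lesssim\norm{\bM\nabla w}_{p,2B}$ for
$2B\Subset\Omega$.
\end{corollary}

\subsection{Comparison Estimate}

From now on we abbreviate
\begin{equation}\label{eq:fg}
  f:=\abs{\bM\nabla u}^p,\qquad g:=\eps^{-2p'}\abs{\bM G}^p .
\end{equation}

\begin{proposition}\label{pro:comp}
If $3B\Subset\Omega$, there is a weak solution $h\in W^{1,p}(B)$ of
\begin{equation}\label{eq:h}
  \dvg\big(\bM_BA(\bM_B\nabla h)\big)=0\qquad\text{in }B
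\end{equation}
such that
\[
  \fint_B\abs{V(\bM\nabla u)-V(\bM_B\nabla h)}^2\,dx\lesssim\eps^2\mean{f+g}_{3B}.
\]
\end{proposition}

\begin{proof}
\emph{Removing the datum.} Let $w$ minimize $\norm{\bM\nabla w}_{p,3B}$
over $u+W^{1,p}_{0,\omega}(3B)$. Then $w$ is a solution in $3B$ with datum
zero, and $\norm{\bM\nabla w}_{p,3B}\le\norm{\bM\nabla u}_{p,3B}$. Test
the equations of $u$ and $w$ with $u-w$. By \eqref{eq:V}, H\"older's
inequality and \eqref{eq:fg},
\begin{equation}\label{eq:uw}
\begin{aligned}
  \fint_{3B}\abs{V(\bM\nabla u)-V(\bM\nabla w)}^2\,dx
  &\lesssim\fint_{3B}A(\bM G)\cdot\bM\nabla(u-w)\,dx\\
  &\le2\eps^2\mean{g}_{3B}^{1/p'}\mean{f}_{3B}^{1/p}
  \le2\eps^2\mean{f+g}_{3B}.
\end{aligned}
\end{equation}

\emph{The error terms.} Let $\bT$ and $\beta$ be those of the ball $B$,
and put
\[
  P:=\bM_B\nabla w,\qquad \Gamma:=\beta e^{(p+1)\beta},\qquad \ell:=\max\{2,p'\}.
\]
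Then $\bM\nabla w=\bT P$. Lemma~\ref{lem:point}, \eqref{eq:V} and
\eqref{eq:A} give
\begin{equation}\label{eq:err}
  \abs{V(\bT P)-V(P)}\lesssim\Gamma\abs{P}^{p/2},\qquad
  \abs{\bT^{t}A(\bT P)-A(P)}\lesssim\Gamma\abs{P}^{p-1}.
\end{equation}
For the second bound, write the difference as
$\bT^t(A(\bT P)-A(P))+(\bT^t-\Id)A(P)$. Since $\beta\le e^\beta$ and
$\abs{P}\le\Lambda e^\beta\abs{\bM\nabla w}$, there is $m=m(p)\ge2$ such
that
\[
  (\eps^2+\Gamma^2+\Gamma^\ell)\abs{P}^p
  \lesssim\eps^2\big((1+\beta/\eps)e^\beta\big)^m\abs{\bM\nabla w}^p .
\]
We apply H\"older's inequality with exponents $s'$ and $s$, then
Lemma~\ref{lem:JN} with exponent $ms'$, which fixes $\eps_0$, and
Corollary~\ref{cor:gehring} in $3B$. The result is
\begin{equation}\label{eq:key}
  \fint_B(\eps^2+\Gamma^2+\Gamma^\ell)\abs{P}^p\,dx
  \lesssim\eps^2\norm{\bM\nabla w}_{ps,B}^p\lesssim\eps^2\mean{f}_{3B}.
\end{equation}
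In particular $w\in W^{1,p}(B)$. Moreover $\bT^tA(\bT P)\in L^{p'}(B)$, by
\eqref{eq:err} and $p'\le\ell$.

\emph{Freezing the weight.} Let $h$ minimize $\norm{\bM_B\nabla h}_{p,B}$
over $w+W^{1,p}_0(B)$, and put $Q:=\bM_B\nabla h$. Then $h$ solves
\eqref{eq:h}. The equations of $w$ and $h$ state that
\[
  \int_B\bT^tA(\bT P)\cdot\bM_B\nabla\varphi\,dx=0
  =\int_BA(Q)\cdot\bM_B\nabla\varphi\,dx
\]
for $\varphi\in C_0^\infty(B)$, and hence for $\varphi\in W^{1,p}_0(B)$.
With $\varphi=w-h$, \eqref{eq:V} and \eqref{eq:err} yield
\begin{equation}\label{eq:PQ}
\begin{aligned}
  \fint_B\abs{V(P)-V(Q)}^2\,dx
  &\lesssim\fint_B\big(A(P)-\bT^tA(\bT P)\big)\cdot(P-Q)\,dx\\
  &\lesssim\fint_B\Gamma\abs{P}^{p-1}\abs{P-Q}\,dx .
\end{aligned}
\end{equation}
For every $\delta>0$,
\begin{equation}\label{eq:young}
  \Gamma\abs{P}^{p-1}\abs{P-Q}
  \le\delta\abs{V(P)-V(Q)}^2+c(\delta,p)(\Gamma^2+\Gamma^\ell)\abs{P}^p .
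\end{equation}
To see this, let $P\neq0$. If $p\ge2$ or $\abs{P-Q}\le\abs{P}$, then
$\abs{P}^{p-2}\abs{P-Q}^2\lesssim\abs{V(P)-V(Q)}^2$ by \eqref{eq:V}, and
we use Young's inequality with exponents $2,2$. Otherwise $\ell=p'$ and
$\abs{P-Q}^p\lesssim\abs{V(P)-V(Q)}^2$, and we use exponents $p',p$.

Insert \eqref{eq:young} in \eqref{eq:PQ} and absorb. Together with
\eqref{eq:err} and \eqref{eq:key} we obtain
\[
  \fint_B\abs{V(\bT P)-V(P)}^2+\abs{V(P)-V(Q)}^2\,dx\lesssim\eps^2\mean{f}_{3B}.
\]
This and \eqref{eq:uw} prove the proposition.
\end{proof}

\subsection{Decay Estimate}\label{ssec:decay}

Define the excess
\[
  E(W,U):=\norm{W-\mean{W}_U}_{2,U}=\min_{\xi\in\R^n}\norm{W-\xi}_{2,U}.
\]
Note that $E(W,U)\le(\abs{U'}/\abs{U})^{1/2}E(W,U')$ if $U\subset U'$. We
quote the following result on the unweighted $p$-Laplacian
\cite[Theorem~6.4]{DSV09}. There is $\alpha=\alpha(n,p)>0$ such that every
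weak solution $v\in W^{1,p}(B)$ of $\dvg A(\nabla v)=0$ satisfies
\begin{equation}\label{eq:DSV}
  E(V(\nabla v),\lambda B)\le c(n,p)\,\lambda^\alpha E(V(\nabla v),B)
  \qquad\text{for }0<\lambda<1 .
\end{equation}

A linear change of variables transfers this to solutions $h$ of
\eqref{eq:h}. Let $B$ be centered at $0$, let $\bS:=\bM_B/\omega_B$ and
$v(y):=\omega_Bh(\bS y)$. Then $\nabla v(y)=(\bM_B\nabla h)(\bS y)$, and
$v$ is $p$-harmonic in $\bS^{-1}B$. By Lemma~\ref{lem:point} we have
$B\subset\bS^{-1}B\subset\Lambda B$. So for $\lambda<1/\Lambda$,
\[
  E(V(\nabla v),\lambda\bS^{-1}B)\lesssim E(V(\nabla v),\lambda\Lambda B)
  \lesssim\lambda^\alpha E(V(\nabla v),B)
  \lesssim\lambda^\alpha E(V(\nabla v),\bS^{-1}B),
\]
that is,
\begin{equation}\label{eq:decay-h}
  E(V(\bM_B\nabla h),\lambda B)\lesssim\lambda^\alpha E(V(\bM_B\nabla h),B).
\end{equation}
We can now prove \eqref{eq:GRintro}.

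\begin{proposition}\label{pro:osc}
There are $c_*=c_*(n,p,\Lambda)$ and $L=L(n,p,\Lambda,\eps)\ge1$, the
latter non-increasing in $\eps$, such that
\[
  \fint_B\abs{f-\mean{f}_B}\,dx\le c_*\eps\sup_{1\le\tau\le L}\mean{f+g}_{\tau B}
  \qquad\text{whenever }LB\Subset\Omega .
\]
\end{proposition}

\begin{proof}
Let $W:=V(\bM\nabla u)$, so that $\abs{W}^2=f$. For $3B'\Subset\Omega$,
Proposition~\ref{pro:comp}, \eqref{eq:decay-h} and the triangle inequality
give
\[
  E(W,\lambda B')\le c\,\lambda^\alpha E(W,B')
  +c\,\lambda^{-n/2}\eps\,\mean{f+g}_{3B'}^{1/2}.
\]
Fix $\lambda=\lambda(n,p,\Lambda)<1/\Lambda$ with
$c\,\lambda^\alpha\le\frac12$. Let $J$ be the least integer with
$2^{-J}\le\eps$, let $L:=3\lambda^{-J}$, and let $t$ be the supremum in
the statement. Using the last estimate for $B'=\lambda^{-j}B$,
$j=1,\dots,J$, we find
\[
  E(W,B)\le2^{-J}E(W,\lambda^{-J}B)+c\,\eps\,t^{1/2}\sum_{j\ge0}2^{-j}
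  \lesssim\eps\,t^{1/2}.
\]
By the Cauchy-Schwarz inequality,
\[
  \fint_B\abs{f-\mean{f}_B}\,dx
  \le2\fint_B\big|\abs{W}^2-\abs{\mean{W}_B}^2\big|\,dx
  \le4\norm{W}_{2,B}\,E(W,B)\lesssim\eps\,t .\qedhere
\]
\end{proof}

\subsection{Interlude on the Gurov-Reshetnyak Condition}

The next lemma does not involve the equation. It is essential that its
smallness condition is independent of $L$.

\begin{lemma}\label{lem:GR}
Let $q,L\ge1$, let $B_0$ be a ball, and let $f\in L^1(2B_0)$ and
$g\in L^q(2B_0)$ be non-negative. Suppose that
\begin{equation}\label{eq:GR}
  \fint_B\abs{f-\mean{f}_B}\,dx
  \le\frac1{16\cdot5^n\,q}\,\sup_{1\le\tau\le L}\mean{f+g}_{\tau B}
\end{equation}
for all balls $B$ with $LB\subset2B_0$. Then
\[
  \norm{f}_{q,B_0}\le C\big(\norm{f}_{1,2B_0}+\norm{g}_{q,2B_0}\big),
\]
where $C=C(n,q,L)$ is locally bounded in $(q,L)\in[1,\infty)^2$.
\end{lemma}

\begin{proof}
We may assume that $q>1$, that $B_0$ is the unit ball, and that
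$\norm{f}_{1,2B_0}+\norm{g}_{q,2B_0}=1$. Fix $1\le a<b\le2$ and put
\[
  \eta:=\frac1{4q},\qquad d:=\frac{b-a}{5L},\qquad t_0:=\Big(\frac2d\Big)^n .
\]
For $x\in aB_0$ and $d\le r\le b-a$ we have $\mean{f+g}_{B_r(x)}\le t_0$.

Let $t>t_0$. By Lebesgue's differentiation theorem and continuity in $r$,
almost every $x\in aB_0$ with $f(x)>t$ has an exit radius $r_x\in(0,d)$,
which satisfies
\[
  \mean{f+g}_{B_{r_x}(x)}=t,\qquad
  \mean{f+g}_{B_r(x)}\le t\quad\text{for }r_x\le r\le b-a .
\]
Vitali's lemma selects disjoint balls $B_i$ among the $B_{r_x}(x)$ such
that the balls $5B_i$ cover almost all of $aB_0\cap\{f>t\}$. Since
$5Lr_x<b-a$, we have $5LB_i\subset bB_0$, and the supremum in
\eqref{eq:GR} for the ball $5B_i$ is at most $t$. In particular
$\mean{f}_{5B_i}\le t$, and so
\[
  \int_{5B_i}(f-t)_+\,dx\le\int_{5B_i}\abs{f-\mean{f}_{5B_i}}\,dx
  \le\tfrac14\,\eta t\abs{B_i}.
\]
On the other hand, $\mean{f+g}_{B_i}=t$ means that
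\[
  \eta t\abs{B_i}=\int_{B_i}\big(f-(1-2\eta)t\big)+(g-\eta t)\,dx .
\]
Taking positive parts and summing over $i$, we get for all $t>t_0$
\begin{equation}\label{eq:level}
  \int_{aB_0}(f-t)_+\,dx
  \le\frac14\int_{bB_0}\big(f-(1-2\eta)t\big)_+\,dx
  +\frac14\int_{2B_0}(g-\eta t)_+\,dx .
\end{equation}

Recall that $q(q-1)\int_0^\infty t^{q-2}(y-t)_+\,dt=y^q$ for $y\ge0$. For
$0<N<\infty$ define
\[
  Z(a):=q(q-1)\int_0^Nt^{q-2}\int_{aB_0}(f-t)_+\,dx\,dt\le qN^{q-1}\abs{2B_0}.
\]
The levels $t\le t_0$ contribute at most $q\,t_0^{q-1}\abs{2B_0}$. For the
others we use \eqref{eq:level} and rescale $t$. This gives
\[
  Z(a)\le\tfrac14(1-2\eta)^{1-q}Z(b)+\big(q\,t_0^{q-1}+\eta^{1-q}\big)\abs{2B_0}.
\]
By Bernoulli's inequality, $(1-2\eta)^{q-1}\ge1-2\eta q=\frac12$. Hence
\[
  Z(a)\le\tfrac12Z(b)+\big(q(10L)^{nq}+(4q)^q\big)\abs{2B_0}\,(b-a)^{-nq}.
\]
Lemma~\ref{lem:absorb} bounds $Z(1)$ independently of $N$. As $N\to\infty$,
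$Z(1)$ increases to $\int_{B_0}f^q\,dx$.
\end{proof}

\subsection{The Non-Linear Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonlin}]
We may assume that $\Omega=4B_0$ and $\omega G\in L^\rho(2B_0)$. Let
\[
  \kappa:=p\min\Big\{\eps_0,\frac1{16\cdot5^nc_*}\Big\},\qquad
  \eps:=\frac\kappa\rho,\qquad q:=\frac\rho p .
\]
Then \eqref{eq:small} holds, and by Proposition~\ref{pro:osc} the
functions in \eqref{eq:fg} satisfy \eqref{eq:GR}. Let $B$ be a ball with
$4B\subset2B_0$. Lemma~\ref{lem:GR} on $B$, followed by
Proposition~\ref{pro:RH} on $2B$, gives
\[
  \norm{\bM\nabla u}_{\rho,B}
  \le c_\rho\big(\norm{\bM\nabla u}_{p,2B}+\norm{\bM G}_{\rho,2B}\big)
  \le c_\rho'\big(\norm{\bM\nabla u}_{1,4B}+\norm{\bM G}_{\rho,4B}\big).
\]
Covering $B_0$ by $c(n)$ such balls of radius $\frac14r_{B_0}$ proves
\eqref{eq:main}. The constant is a locally bounded function of
$\rho\in[p,\infty)$, so it can be replaced by a continuous majorant.
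\end{proof}

\subsection{The Linear Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Take $\kappa$ from Theorem~\ref{thm:nonlin} with $p=2$. Since
$\log\bA=2\log\bM$, that theorem covers $\rho\ge2$. Let $1<\rho<2$. Then
$\abs{\log\bM}_{\BMO(4B_0)}\le\kappa/\rho'$, so \eqref{eq:small} holds in
$4B_0$ and Theorem~\ref{thm:nonlin} is available for the exponent $\rho'$.

Let $\Pi$ be the orthogonal projection of $L^2(3B_0;\R^n)$ onto the closed
subspace $\{\bM\nabla v: v\in W^{1,2}_{0,\omega}(3B_0)\}$. Functions on
$2B_0$ are extended by zero. If $\Pi H=\bM\nabla v$, then $v$ solves
\eqref{eq:lin} in $3B_0$ with datum $\bM^{-1}H$. Apply
Theorem~\ref{thm:nonlin} to $v$ on $c(n)$ balls of radius $\frac14r_{B_0}$
that cover $2B_0$ and have their centers in $2B_0$. As $\Pi$ is a
contraction in $L^2$, we get for $H\in L^{\rho'}(2B_0)$
\[
  \norm{\Pi H}_{\rho',2B_0}
  \le c_\rho\big(\norm{\Pi H}_{2,3B_0}+\norm{H}_{\rho',2B_0}\big)
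  \le2c_\rho\norm{H}_{\rho',2B_0}.
\]
Since $\Pi$ is self-adjoint, duality gives
\begin{equation}\label{eq:dual}
  \norm{\Pi H}_{\rho,2B_0}\le2c_\rho\norm{H}_{\rho,2B_0}
  \qquad\text{for }H\in L^2(2B_0).
\end{equation}

Now let $H:=\mathbf 1_{2B_0}\bM G$ and $\Pi H=\bM\nabla v$. Then $u-v$
solves \eqref{eq:lin} in $3B_0$ with a datum that vanishes on $2B_0$. By
Proposition~\ref{pro:RH},
\[
  \norm{\bM\nabla(u-v)}_{\rho,B_0}\le\norm{\bM\nabla(u-v)}_{2,B_0}
  \lesssim\norm{\bM\nabla(u-v)}_{1,2B_0}.
\]
Therefore
$\norm{\bM\nabla u}_{\rho,B_0}\lesssim\norm{\bM\nabla u}_{1,2B_0}
+\norm{\Pi H}_{\rho,2B_0}$, and \eqref{eq:dual} completes the proof.
\end{proof}

\section{Sharpness of the Smallness Condition}\label{sec:sharp}

That the order $1/\rho$ is optimal for large $\rho$ was shown in
\cite[Section~4]{BDGP22}, by means of Meyers' example~\cite{Mey63}. We
recall the planar case. Let $n=p=2$, $0<\delta\le\frac12$,
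$\hat x:=x/\abs{x}$ and
\[
  \bM(x):=(1-\delta)\Id+\delta\,\hat x\otimes\hat x,\qquad
  u(x):=\abs{x}^{-\delta}x_1 .
\]
Then $\omega=1$, \eqref{eq:cond} holds with $\Lambda=2$, and
$\abs{\log\bM}\le2\delta$. In polar coordinates $(r,\phi)$, equation
\eqref{eq:lin} with $G=0$ reads
$u_{rr}+r^{-1}u_r+(1-\delta)^2r^{-2}u_{\phi\phi}=0$, and
$u=r^{1-\delta}\cos\phi$ is a local weak solution. For $\rho=2/\delta$ we
have $\abs{\log\bM}_{\BMO(\R^2)}\le8/\rho$, while
$\abs{\nabla u}\eqsim\abs{x}^{-\delta}$ is not in $L^\rho$ near the
origin.

\end{document}
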